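# Skein algebras and quantized Coulomb branches in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allegretti, Kim and Shan identified the Kauffman bracket skein algebra of a genus zero surface with a quantized K-theoretic Coulomb branch. We extend this to every genus, with integer coefficients. We prove the genus one conjecture of Allegretti and Shan, and we categorify the full skein algebras of all holed tori and of the closed genus two surface. For an arbitrary pants decomposition, we show that the skein algebra is an intersection of localized Braverman–Finkelberg–Nakajima algebras of semisimple rank one.

## 1. Introduction

Let $S$ be a compact connected oriented surface with $\chi(S)<0$, other than a pair of pants. Fix a pants decomposition with dual graph $\Gamma$. Its edges $e\in E$ correspond to the pants curves $\gamma_e$, and its legs $l\in L$ to the boundary components. Put
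$$\Bbbk=\mathbb Z[A^{\pm1},\lambda_l^{\pm1}],\qquad R=\mathbb Z[A^{\pm1},\lambda_l^{\pm1/2}].$$
Let $\mathrm{Sk}_\Bbbk(S)$ and $\mathrm{Sk}_R(S)$ be the skein algebras over these rings, with the $l$-th boundary curve set equal to $-\lambda_l-\lambda_l^{-1}$. Let $\mathrm{Sk}^{\rm ev}$ be the subalgebra spanned by links meeting every $\gamma_e$ an even number of times.

The associated gauge group and matter representation are
$$G=\mathrm{SL}_2^E,\qquad M=\bigoplus_v\mathbb C^2_a\otimes\mathbb C^2_b\otimes\mathbb C^2_c,$$
where $a,b,c$ always denote the half-edges at a vertex $v$. The flavor torus $F_0=(\mathbb C^*)^L$ acts on $\mathbb C^2_l$ with weights $\lambda_l^{\pm1}$. Let $F\to F_0$ be the cover with characters $\lambda_l^{1/2}$.

The construction of Braverman, Finkelberg and Nakajima [BFN] requires $M\cong N\oplus N^*$. This holds in three cases.

- **Line** (genus zero) and **cycle** (genus one). Every vertex has a leg $a$, and $N=\bigoplus_v\lambda_a\otimes\mathbb C^2_b\otimes\mathbb C^2_c$.
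- **Theta graph** (closed genus two). Here $N=\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$.

There are no other cases. In any other graph, a vertex without legs contributes an irreducible symplectic summand of multiplicity one.

### Previous results

Allegretti and Shan [AS, Conjecture 1.4] conjectured that the quantized K-theoretic Coulomb branch is the skein algebra in genus zero, and is a $\mathbb Z_2$-invariant subalgebra of it in genus one. They proved this for the three- and four-holed spheres and the one-holed torus. Allegretti, Kim and Shan [AKS] proved the genus zero case over $\mathbb C$. They left open the genus one conjecture, the categorification of the full skein algebra in genus one, and higher genus.

In every genus, Detcherry and Santharoubane [DS] embedded the skein algebra in a localized quantum torus. In closed genus two, Cooke and Samuelson [CS] identified it with a specialization of the Arthamonov–Shakirov algebra.

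### New results

All K-groups below have integer coefficients.

**Theorem 1.** *Let $\Gamma$ be a line, a cycle or the theta graph. Let $Z=H_1(\Gamma;\mathbb Z/2)\subset\{\pm1\}^E$, a central subgroup of $G$ acting trivially on $N$. There are isomorphisms of algebras over $\Bbbk$ and $R$, respectively,*
$$\mathrm{Sk}^{\rm ev}_\Bbbk(S)\cong K^{(G\times F_0)_{\mathcal O}\rtimes\mathbb C^*}(\mathcal R_{G,N}),\tag{a}$$
$$\mathrm{Sk}_R(S)\cong K^{(G\times F)_{\mathcal O}\rtimes\mathbb C^*}(\mathcal R_{G/Z,N}).\tag{b}$$

Here $\mathcal R$ is the BFN variety of triples. In genus zero $\mathrm{Sk}^{\rm ev}=\mathrm{Sk}$, and (a) is an integral form of the main theorem of [AKS]. In genus one, $\mathrm{Sk}^{\rm ev}$ is the fixed algebra of the involution $\alpha\mapsto(-1)^{\alpha\cdot\gamma_e}\alpha$, which does not depend on $e$. So (a) proves the remaining case of the Allegretti–Shan conjecture. Part (b) realizes the full skein algebra as the Grothendieck ring of a derived category of equivariant coherent sheaves under convolution.

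For other graphs there is no BFN algebra for $G$. There is one for each Levi subgroup of semisimple rank one. In Definition 3.2 we localize these algebras and intersect them to obtain $\mathcal C(\Gamma)$. This follows the principle that a Coulomb branch is determined in codimension one [BFN, §5; T].

**Theorem 2.** *For every $S$ and every pants decomposition, $\mathrm{Sk}_R(S)\cong\mathcal C(\Gamma)$. In the three cases above, $\mathcal C(\Gamma)$ is isomorphic to the convolution algebra in Theorem 1(b).*

Thus $\mathcal C(\Gamma)$ is independent of the pants decomposition, as S-duality predicts. The theorem determines the exact image of the Detcherry–Santharoubane embedding, and Corollary 6.1 describes it explicitly.

Outside the three cases, the definition of $\mathcal C(\Gamma)$ is ours. We do not compare it with the noncotangent constructions of [BDFRT, T], and we do not construct a category in those cases.

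**Sources of the method.** The description of BFN algebras in Section 3 is an integral K-theoretic variant of the residue descriptions of Klyuev [K] and Schrader–Shapiro [SS], which go back to [GKV]. We prove the version we need. Matching Dehn–Thurston coordinates with monopole charges is an idea of [DMO]. The main new step is Proposition 4.2, which shows that every skein satisfies the same conditions as a BFN class.

## 2. Difference operators

### 2.1. Notation

Put $q=A^2$ and $\{u\}=q^u-q^{-u}$. For $h\in E\sqcup L$, introduce a symbol $x_h$ and variables
$$Q_h=A^{x_h},\qquad X_h=Q_h^2,\qquad z_h=X_h+X_h^{-1},$$
with $Q_l=\lambda_l^{1/2}$ for legs. A half-edge carries the variables of its edge.

Let $P=\mathbb Z[A^{\pm1},Q_h^{\pm1}]$, with fraction field $\mathbb F$. Let $\mathbb F_e$ be the subfield generated by $A$ and the $Q_h$ with $h\ne e$. We write $\doteq$ for equality up to a unit of $P$.

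Let $\Lambda$ be the lattice of $k\in\mathbb Z^E$, extended by zero on legs, such that $k_a+k_b+k_c$ is even at every vertex. Thus $\Lambda/2\mathbb Z^E=Z$. Define
$$\mathbb D=\bigoplus_{k\in\Lambda}\mathbb F D^k,\qquad D^kf(x)=f(x+k)D^k.$$
We write elements as $\xi=\sum\xi_kD^k$.

Fix $I\subset E$. Let $\Delta_I$ be the multiplicative set generated by the $\{x_e+j\}$ with $e\in I$ and $j\in\mathbb Z$. Call $n\in\Lambda$ *dominant* if $n_e\ge0$ for all $e\in I$. For dominant $n$ we use the following notation.

- $k\preceq n$ means that $k_f=n_f$ for $f\notin I$, and that $|k_e|\le n_e$ and $k_e\equiv n_e\pmod 2$ for $e\in I$.
- $d_I(n)=\prod_{e\in I}\prod_{j=0}^{n_e-1}\{x_e+j\}$.
- $P_{I,n}$ is the $R$-algebra generated by $Q_f^{\pm1}$ for $f\notin I$, by $X_e^{\pm1}$ for $e\in I$ with $n_e>0$, and by $z_e$ for $e\in I$ with $n_e=0$.

Call $n$ *$I$-extremal* for $\xi$ if it is maximal among the dominant elements of the support of $\xi$. We abbreviate $I=\{e\}$ to $e$.

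We record a torus character $q^{2w}$ by the linear form $w$. The weights of $M$ are then $\frac12(\pm x_a\pm x_b\pm x_c)$. For a representation $N$ whose weights take integer values on $\Lambda$, put
$$\mathrm{Eu}_N(k)=\prod_{w\in N}\ \prod_{j=0}^{-w(k)-1}\{w-j-\tfrac12\}.$$
Weights are counted with multiplicity, and empty products equal $1$. The factors for $w$ record the half-integers crossed when moving down from $0$ to $w(k)$. Hence
$$\mathrm{Eu}_N(k)D^k\cdot \mathrm{Eu}_N(k')D^{k'}\in P\cdot\mathrm{Eu}_N(k+k')D^{k+k'}.\tag{2.1}$$

### 2.2. Two conditions

Put $z_e(k)=q^{k_e}X_e+q^{-k_e}X_e^{-1}$, and let $1_e$ be the $e$-th basis vector. Consider the following conditions on $\xi\in\mathbb D$.

**(D$_I$)** For all $k$, we have $\xi_k\in\Delta_I^{-1}P\cdot\mathrm{Eu}_N(k)$.

**(S$_e$)** For every coset $C$ of $2\mathbb Z1_e$ in $\Lambda$ and every $j\ge0$, we have $\sum_{k\in C}\xi_k\,z_e(k)^j\in\mathbb F_e[z_e]$.

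Let $\mathcal B(I,N)$ be the set of operators satisfying (D$_I$), and (S$_e$) for all $e\in I$. Let $s_e$ denote both $k_e\mapsto-k_e$ and $Q_e\mapsto Q_e^{-1}$.

**Lemma 2.1.** *Suppose $\xi$ satisfies* (S$_e$).

1. *Each $\xi_k$ lies in $\mathbb F_e(X_e)$, and $\xi_{s_ek}=s_e(\xi_k)$.*
2. *If $n$ is $e$-extremal for $\xi$, then $d_e(n)\,\xi_n\in\mathbb F_e[X_e^{\pm1}]$.*

*Proof.* The $z_e(k)$ for $k\in C$ are distinct. By Vandermonde's determinant, the sums in (S$_e$) therefore determine the $\xi_k$ through a linear system over $\mathbb F_e(X_e)$. Since $s_e(z_e(k))=z_e(s_ek)$, part 1 follows.

For part 2, take the coset of $n$. By part 1, only terms with $|k_e|\le n_e$ occur in it. Combine the sums in (S$_e$) using the coefficients of the monic polynomial whose roots are the $z_e(k)$ with $k_e=2j-n_e$, $0\le j<n_e$. Only the term $k=n$ survives. It equals $\xi_n\prod_{j=0}^{n_e-1}\{n_e-j\}\{x_e+j\}$, and it lies in $\mathbb F_e[X_e^{\pm1}]$. ∎

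**Lemma 2.2.** *Let $\mathcal U\subset\mathcal U'\subset\mathbb D$ be additive subgroups. Assume that the support of each element of $\mathcal U'$ is stable under $s_e$ for $e\in I$. Assume also that whenever $n$ is $I$-extremal for $\xi\in\mathcal U'$, some $\eta\in\mathcal U$ is supported on $\{k\preceq n\}$ and has $\eta_n=\xi_n$. Then $\mathcal U=\mathcal U'$.*

*Proof.* Consider the finite set of dominant elements lying below some dominant element of the support of $\xi$. It is empty only if $\xi=0$, and subtracting $\eta$ strictly shrinks it. ∎

### 2.3. Polarizations

At each vertex put
$$u_a=\tfrac12(x_b+x_c-x_a-1),\qquad u_0=\tfrac12(x_a+x_b+x_c-1),$$
and define $u_b,u_c$ symmetrically. Let $N_0$ be the torus representation with weights $u+\frac12$, for $u\in\{u_0,u_a,u_b,u_c\}$ at each vertex.

Fix a ribbon structure on $\Gamma$. A *marking* $m$ chooses a half-edge $a$ and a sign $\sigma$ at each vertex. The corner between $b$ and $c$ is then called *marked*. Put
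$$N_m=\bigoplus_vX_a^{\sigma}\otimes\mathbb C^2_b\otimes\mathbb C^2_c.$$

Call $m$ *adapted to $e$* if, along one side of $e$, the corners at both ends are marked. For a loop, this means that the corner between its two half-edges is marked. Every edge has an adapted marking. No chosen half-edge then belongs to $e$, so the $e$-th factor $\mathrm{SL}_2$ acts on $N_m$.

Write $\{u\}!=\{1\}\cdots\{u\}$ and define
$$g_{a,+}=(-1)^{u_a}\{u_a\}!,\qquad g_{a,-}=(-1)^{u_b+u_c}\{u_b\}!\{u_c\}!\{u_0\}!,\qquad g_m=\prod_vg_{a,\sigma}.$$
For $k\in\Lambda$, the ratio $\rho_m(k)=g_m(x+k)/g_m(x)$ is an element of $\mathbb F^\times$. Hence
$$\kappa_m(fD^k)=f\rho_m(k)D^k$$
defines an automorphism of $\mathbb D$ that preserves supports.

If $u=w-\frac12$ and $r=w(k)$, then
$$\frac{\{u+r\}!}{\{u\}!}\prod_{j=0}^{-r-1}\{w-j-\tfrac12\}=\pm\prod_{j=0}^{r-1}\{-w-j-\tfrac12\}.$$
So each factorial replaces one weight by its negative, and
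$$\rho_m(k)\,\mathrm{Eu}_{N_0}(k)=\pm\mathrm{Eu}_{N_m}(k).\tag{2.2}$$
In other words, $\kappa_m$ is a change of polarization for the abelian Coulomb branch.

## 3. BFN algebras

For $I\subset E$, let $G_I=\mathrm{SL}_2^I\times(\mathbb C^*)^{E\setminus I}$. Its maximal torus $T$ has characters $X_e$ for $e\in I$ and $Q_f$ for $f\notin I$. Thus $G_E=G$, and in general $G_I$ is a finite cover of a Levi subgroup of $G$.

Let $N$ be a representation of $G_I\times F$ whose weights are monomials in the $X_h$, with $w(\Lambda)\subset\mathbb Z$. In this section, $L$ may be enlarged by extra flavor variables.

Let $\mathcal O=\mathbb C[[t]]$ and $\mathcal K=\mathbb C((t))$. For $k\in\Lambda$, define $t^k\in T(\mathbb C((t^{1/4})))$ by $X_e(t^k)=t^{k_e/2}$ and $Q_f(t^k)=t^{k_f/4}$. The group $\widehat G=\bigcup_kt^kG_I(\mathcal K)$ acts on $N_{\mathcal K}$. Put
$$\mathrm{Gr}=\widehat G/G_I(\mathcal O),\qquad \mathcal T=\widehat G\times_{G_I(\mathcal O)}N_{\mathcal O},\qquad \mathcal R=\{[g,\nu]\in\mathcal T:g\nu\in N_{\mathcal O}\}.$$
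These are the BFN spaces of the finite central quotient of $G_I$ with cocharacter lattice $\Lambda$. For $I=E$ we have $\mathcal R=\mathcal R_{G/Z,N}$, and its neutral component is $\mathcal R_{G,N}$.

Loop rotation, with character $A$, scales $t^{1/4}$ by $A$. As in [BFN], it also scales $N$ by $q$. Put $\mathbb G=(G_I(\mathcal O)\times F)\rtimes\mathbb C^*$ and
$$\mathcal A(I,N)=K^{\mathbb G}(\mathcal R).$$
Replacing $F$ by $F_{\mathcal O}$ does not change this group. As usual, K-groups are computed on finite-dimensional approximations.

The product is given by the convolution diagram of [BFN, §3], with $\widehat G$ in place of the loop group. That construction uses only that $\widehat G\supset G_I(\mathcal O)$ is a group acting on $N_{\mathcal K}$, compatibly with loop rotation, with ind-projective quotient. The same is true of the following fact [BFN, Lemma 5.11 and Remark 3.9(3); FT, §8]:

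> Pushforward to $\mathcal T$, followed by pullback to the zero section, is an algebra homomorphism $\mathbf z^*:K^{\mathbb G}(\mathcal R)\to K^{\mathbb G}(\mathrm{Gr})$.

We also use the localization sequence, the Thom isomorphism and the localization theorem [CG, Chapter 5].

The fixed points of $\mathbb T=T\times F\times\mathbb C^*$ on $\mathrm{Gr}$ are the $t^k$. For $\beta\in\mathcal A(I,N)$, expand $\mathbf z^*\beta=\sum\xi_k[\mathcal O_{t^k}]$ in localized $\mathbb T$-equivariant K-theory. Define $\Psi(\beta)=\sum\xi_kD^k$.

**Proposition 3.1.**

1. *$\Psi$ is an injective $R$-algebra homomorphism with image contained in $\mathcal B(I,N)$.*
2. *If $n$ is $I$-extremal for $\xi=\Psi(\beta)$, then $\xi_n\in P\cdot\mathrm{Eu}_N(n)/d_I(n)$.*
3. *If no weight of $N$ is a multiple of an $x_e$ with $e\in I$, then the image equals $\mathcal B(I,N)$.*

*Proof.* **Multiplicativity.** The algebra $K^{\mathbb G}(\mathrm{Gr})$ acts on $K^{\mathbb G}(\mathrm{pt})=P_{I,0}$ by
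$$\mathcal F\cdot V=\chi(\mathrm{Gr},\mathcal F\otimes\underline V),$$
where $\underline V$ is the associated bundle. This is an action by base change and the projection formula; see [K, Appendix A].

The fiber of $\underline V$ at $t^k$ has character $V(x+k)$. Hence $\mathbf z^*\beta$ acts by the operator $\Psi(\beta)$. The shifts are distinct ring homomorphisms $P_{I,0}\to\mathbb F$, so they are linearly independent. An operator is therefore determined by this action, and $\Psi$ is multiplicative.

**Condition (S$_e$).** We may assume that $\beta$ lives over one component of $\mathrm{Gr}$. On that component, $k_f$ is constant for $f\notin I$ and has constant parity for $f\in I$. Since $\xi=\Psi(\beta)$ preserves $P_{I,0}$, we have
$$\sum_k\xi_k\,p\big((z_f(k))_{f\in I}\big)\in\mathbb F_e[z_e]$$
for every polynomial $p$ over $\mathbb F_e$. For $f\ne e$, the values $z_f(k)$ lie in $\mathbb F_e$. Lagrange interpolation in these variables isolates one coset of $2\mathbb Z1_e$ and gives (S$_e$).

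**Condition (D$_I$).** The Iwahori orbit through $t^k$ is an affine space whose $\mathbb T$-weights have the form $X_e^{\pm2}q^{2j}$ with $e\in I$. Over this orbit $\mathcal R$ is a vector bundle, so its K-group is free of rank one. The class of the fiber $\mathcal R_k$ over $t^k$ is a generator times an element of $\Delta_I$. By the localization sequences, the fiber classes span $\Delta_I^{-1}K^{\mathbb T}(\mathcal R)$.

Now $\mathbf z^*[\mathcal O_{\mathcal R_k}]$ is $[\mathcal O_{t^k}]$ times the Euler class of $t^kN_{\mathcal O}/(t^kN_{\mathcal O}\cap N_{\mathcal O})$. The characters of this space are $q^{2(w-j-1/2)}$ for $0\le j<-w(k)$. Its Euler class is therefore $\doteq\mathrm{Eu}_N(k)$, which proves (D$_I$).

**Leading terms.** The $\mathbb G$-orbits $\mathrm{Gr}^n$ are indexed by dominant $n$. The closure of $\mathrm{Gr}^n$ contains $t^k$ exactly when $k\preceq n$.

Over $\mathrm{Gr}^n$, the space $\mathcal R$ is a vector bundle. Its K-group is the representation ring of the stabilizer of $t^n$, which is $P_{I,n}$. The tangent characters of $\mathrm{Gr}^n$ at $t^n$ are $X_e^2q^{2j}$, for $e\in I$ and $0\le j<n_e$.

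Suppose that $\beta$ lives over a finite closed union of orbits in which $\mathrm{Gr}^n$ is open, and restricts there to $p\in P_{I,n}$. Localization at the smooth point $t^n$ gives
$$\Psi(\beta)_n=p\,b_n,\qquad b_n\doteq\mathrm{Eu}_N(n)/d_I(n),\tag{3.1}$$
with $b_n$ independent of $\beta$. By the localization sequence, every $p$ arises from a class over $\overline{\mathrm{Gr}^n}$. If $p=0$, the orbit $\mathrm{Gr}^n$ can be removed from the union.

For $\beta\ne0$, choose a union with the fewest orbits. Each of its open orbits has $p\ne0$. Hence $\Psi(\beta)\ne0$, and its extremal elements are exactly the indices of these orbits. This proves parts 1 and 2.

**Surjectivity.** Let $n$ be extremal for $\xi\in\mathcal B(I,N)$, and put $p=\xi_n/b_n$. Condition (D$_I$) gives $p\in\Delta_I^{-1}P$. Lemma 2.1(2) gives $p\,\mathrm{Eu}_N(n)\in\mathbb F_e[Q_e^{\pm1}]$ for each $e\in I$.

Under the hypothesis of part 3, no factor of $\mathrm{Eu}_N(n)$ vanishes identically when $Q_e=\zeta A^{-j}$ with $\zeta^4=1$. So $\mathrm{Eu}_N(n)$ is coprime to every $\{x_e+j\}$. Since $P$ is a unique factorization domain, $p\in P$.

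Apply Lemma 2.1(1) to $\xi$ and to a BFN operator with coefficient $b_n$ at $n$. It shows that $p$ is even in $Q_e$, and is $s_e$-invariant if $n_e=0$. Thus $p\in P_{I,n}$. Now (3.1) and Lemma 2.2 prove part 3. ∎

**Definition 3.2.** For each $e\in E$, choose a marking $m_e$ adapted to $e$. Set
$$\mathcal C(\Gamma)=\bigcap_{e\in E}\kappa_{m_e}^{-1}\Big(\Delta_{E\setminus e}^{-1}\,\Psi\big(\mathcal A(e,N_{m_e})\big)\Big)\subset\mathbb D.$$
The proof of Theorem 2 will show that this is a subalgebra independent of the markings.

## 4. Skeins near a vertex

We work in the Temperley–Lieb category over $\mathbb Q(A)$. An edge *labeled* $x$ carries the Jones–Wenzl projector on $x-1$ strands. At a trivalent vertex, $u_a$ is then the number of strands joining $b$ to $c$. We assume that $u_a,u_b,u_c$ are sufficiently large integers.

To *fuse* an ordinary strand into an edge labeled $x$ with sign $\epsilon$, join them at a trivalent vertex whose third edge is labeled $x+\epsilon$. If $\epsilon=-1$, also multiply by $\{x-1\}$. Put $y=\epsilon x$. In this normalization, the fusion rules of Masbaum and Vogel [MV], reproduced in [AKS, §3.2], read as follows.

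**(F1)** An edge and a parallel strand equal the sum over $\epsilon$ of the diagrams in which they are fused from both ends into a segment labeled $x+\epsilon$. The coefficients are
$$\frac1{\{y\}}\cdot\frac{\{x+\epsilon-1\}!}{\{x-1\}!}.$$

**(F2)** Crossing the edge and then fusing from the other side multiplies a fusion by $(\epsilon A^{y-1})^{\pm1}$, according to the type of crossing.

**(F3)** Fusing the two ends of a cup successively, with signs $\epsilon,\epsilon'$, gives $0$ if $\epsilon'=\epsilon$. It gives $-\{y+1\}$ times the edge if $\epsilon'=-\epsilon$.

**(F4)** Fusing the ends of an arc in the corner $bc$ into $b$ and $c$ gives a multiple of the vertex with the new labels. For $(\epsilon_b,\epsilon_c)=++,\ +-,\ -+,\ --$, the multiples are
$$1,\qquad\{u_b\},\qquad\{u_c\},\qquad-\{u_0\}\{u_a\}.$$

In this section $x_a,x_b,x_c$ are independent variables, and $\mathrm{Eu}$ refers to a single vertex. The multiples in (F4) are $\pm\mathrm{Eu}_{N_0}(k)$, where $k$ is the change of labels.

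Let $\tau$ be a framed tangle in a ball around the vertex, disjoint from the graph. Suppose it has $n_h$ ends next to the half-edge $h$, lying in the ribbon surface and all on one side of $h$.

A *state* assigns signs $\epsilon_{h,1},\dots,\epsilon_{h,n_h}$ to these ends, starting with the nearest. Put
$$x_{h,i}=x_h+\epsilon_{h,1}+\dots+\epsilon_{h,i},\qquad y_{h,i}=\epsilon_{h,i}\,x_{h,i-1},\qquad k_h=\sum_i\epsilon_{h,i}.$$
Fuse the ends in this order. The space of diagrams between three projectors is one-dimensional, so the result is a scalar $W_\tau(\epsilon)$ times the vertex labeled $x+k$.

**Lemma 4.1.** *The function $W_\tau$ is a $\mathbb Z[A^{\pm1}]$-linear combination of functions built as follows.*

*Start with a product of the factors* (F4) *for a sequence of corner arcs, evaluated at the running labels. Multiply by $(\epsilon A^{y-1})^{\pm1}$ for each arc end that is not on the side chosen for its half-edge. Then apply a sequence of the following operations, each on one half-edge.*

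- **Loop:** *multiply by $q^{\pm(y_1-1)}$.*
- **Cup:** *insert two new signs in positions $i,i+1$ and multiply by $\{\frac12(y_{i+1}-y_i-1)\}$.*
- **Cap:** *replace $W$ by $\sum_{\epsilon_i=\pm}W(\dots,\epsilon_i,-\epsilon_i,\dots)/\{y_i\}$.*

*Moreover, for any other choice of sides there is a tangle $\tau'$ with those sides such that $W_{\tau'}(\epsilon)\doteq W_\tau(\epsilon)$ for all states.*

*Proof.* By (F2), a fusion from one side can be replaced by a crossing followed by a fusion from the other side. The crossing slides back past all earlier fusions. So changing sides amounts to composing with a braid, independent of the state, and multiplying by the factors (F2). This proves the last assertion.

Project $\tau$ generically to the ribbon surface. Draw three segments from the vertex out through its three corners. Near their union, the diagram consists of parallel corner arcs. The rest lies in three bands.

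Order the arcs so that, within each corner, inner arcs come first. Fusing them in this order gives the product of factors (F4). Move their ends to the chosen sides as above, and absorb the inverse braids into the bands.

Each band now contains a tangle with all its ends on one side of the edge. Pull the whole tangle to that side, leaving only clasps around the edge. After resolving crossings of ordinary strands, it is a linear combination of composites of cups, caps and loops of the nearest strand around the edge.

The loop formula is (F2) applied twice. The cup formula is (F3), because $y_{i+1}=\epsilon_i\epsilon_{i+1}(y_i+1)$. For a cap, apply (F1) to its two strands and then apply (F3). The factorials cancel, and the coefficient is
$$\frac{-\{y_i+1\}}{\{y_i\}\{-y_i-1\}}=\frac1{\{y_i\}}.\qquad∎$$

In particular, $W_\tau(\epsilon)$ is a rational function of $A,Q_a,Q_b,Q_c$. Put
$$W^{a,\sigma}_\tau(\epsilon)=W_\tau(\epsilon)\,\frac{g_{a,\sigma}(x+k)}{g_{a,\sigma}(x)}.$$

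**Proposition 4.2.**

1. *Suppose the ends at $b$ and $c$ lie on the side of the corner $bc$. Fix the signs at $a$. As a function of the signs at $b$ and $c$, $W^{a,\sigma}_\tau$ is a linear combination over $\mathbb Q(A,Q_a)[z_b,z_c]$ of monomials*
$$\prod_{i=1}^{n_b}A^{r_iy_{b,i}}\prod_{j=1}^{n_c}A^{r'_jy_{c,j}}\qquad\text{with all }r_i,r_j'\text{ odd}.\tag{4.1}$$
2. *If moreover $n_a,n_b,n_c$ are even, then $W_\tau^{a,\sigma}(\epsilon)$ is even in each of $Q_a,Q_b,Q_c$.*
3. *For every choice of sides, $W_\tau(\epsilon)/\mathrm{Eu}_{N_0}(k)\in\mathbb Z[A^{\pm1},Q_a^{\pm1},Q_b^{\pm1},Q_c^{\pm1}]$.*

*Proof.* (1) The three operations preserve the total shift $k$, and the ratio of the $g_{a,\sigma}$ telescopes over the arcs. So $W_\tau^{a,\sigma}$ is given by Lemma 4.1, with each arc factor multiplied by its own ratio. The new factors are:

| arc, $\sigma$ | $++$ | $+-$ | $-+$ | $--$ |
|---|---|---|---|---|
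| $bc$, $+$ | $-\{u_a+1\}$ | $\{u_b\}$ | $\{u_c\}$ | $\{u_0\}$ |
| $bc$, $-$ | $\{u_0+1\}$ | $\{u_c+1\}$ | $\{u_b+1\}$ | $-\{u_a\}$ |
| $ab$, $+$ | $1$ | $-1$ | $-\{u_a+1\}\{u_b\}$ | $-\{u_0\}\{u_c\}$ |
| $ab$, $-$ | $-\{u_0+1\}\{u_c+1\}$ | $-\{u_a\}\{u_b+1\}$ | $-1$ | $1$ |

In terms of the running labels, the factor of a $bc$ arc is therefore
$$\sigma\,\{\tfrac12(\sigma x_a-y_b-y_c-1)\}.\tag{4.2}$$
The factor of an $ab$ arc is
$$\sigma\epsilon_b\cdot\begin{cases}1,&\epsilon_a=\sigma,\\ q^{\sigma x_a-y_b-1}+q^{-\sigma x_a+y_b+1}-q^{x_c}-q^{-x_c},&\epsilon_a=-\sigma.\end{cases}\tag{4.3}$$
The formula for an $ac$ arc is symmetric.

The factor (4.2) is odd in both $A^{y_b}$ and $A^{y_c}$. The $b$-end of an $ab$ arc is on the wrong side, so it acquires the factor $(\epsilon_bA^{y_b-1})^{\pm1}$. This cancels the sign $\epsilon_b$ in (4.3) and makes the result odd in $A^{y_b}$. Finally,
$$q^{x_{h,i}}+q^{-x_{h,i}}=\begin{cases}z_h,&i=0,\\ q^{y_{h,i}+1}+q^{-y_{h,i}-1},&i>0,\end{cases}\tag{4.4}$$
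and for $h=b,c$, multiplication by this expression preserves the span of the monomials (4.1). So the initial product lies in that span.

Operations at $a$ take $\mathbb Q(A,Q_a)$-linear combinations. Loops and cups at $b$ or $c$ preserve the span by their formulas. A cap at $h\in\{b,c\}$ sends $A^{ry_i+r'y_{i+1}}$ to
$$A^{-r'}\,\frac{\{jx_{h,i-1}\}}{\{x_{h,i-1}\}},\qquad j=\frac{r-r'}2\in\mathbb Z.$$
This is a polynomial in an expression (4.4), so caps also preserve the span.

(2) Evenness in $Q_b$ and $Q_c$ follows from (4.1). The three operations preserve parity in $Q_a$, and also the parity of each $n_h$. In the initial product, the factors odd in $Q_a$ come from the $bc$ arcs and from the arc ends on the wrong side of $a$. The latter are either all the $ab$ ends or all the $ac$ ends. So the number of odd factors is congruent to $n_b$ or $n_c$ modulo $2$, and is even.

(3) By Lemma 4.1 and (2.1), the denominator of the ratio is a product of factors $\{x_h+j\}$. By symmetry it suffices to exclude $h=b$. By the last assertion of Lemma 4.1, we may assume that part 1 applies.

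By (2.2), the ratio equals $\pm W_\tau^{a,+}(\epsilon)/\mathrm{Eu}_N(k)$ with $N=X_a\otimes\mathbb C^2_b\otimes\mathbb C^2_c$. The numerator is a Laurent polynomial in $Q_b$ by part 1. The denominator is coprime to every $\{x_b+j\}$, because each weight involves three independent variables. ∎

## 5. The skein algebra as difference operators

### 5.1. The state sum

Thicken the ribbon surface of $\Gamma$ to a handlebody $H$, with the legs ending on $\partial H$. Identify the complement of a neighborhood of $\Gamma$ with $S\times[0,1]$. Do this so that $\gamma_e$ is a meridian of $e$, and the first factor of a product of links lies nearer to $\Gamma$.

For admissible labels $x$, let $\psi_x$ be the labeled graph multiplied by $\prod_{e\in E}\{x_e-1\}!$. For fixed leg labels, the $\psi_x$ are linearly independent in the skein module of $H$ over $\mathbb Q(A)$ [DS, Lemma 2.1].

Let $\alpha$ be a link in $S\times[0,1]$. Isotope it so that it meets each meridian disk in the ribbon surface, on one side of the edge. The side may be chosen freely for each edge. Cutting along the disks gives tangles $\tau_v$. Define
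$$\Phi(\alpha)=\sum_{\epsilon}\ \prod_vW_{\tau_v}(\epsilon)\prod_{e\in E}\prod_i\frac1{\{y_{e,i}\}}\;D^{k(\epsilon)}.\tag{5.1}$$

By (F1),
$$\alpha\cup\psi_x=\sum_k\Phi(\alpha)_k(x)\,\psi_{x+k}$$
whenever all $u_a,u_b,u_c$ are large. Such labels include arbitrarily large boxes of odd integers, so an element of $\mathbb F$ is determined by its values at $Q_h=A^{x_h}$. Hence $\Phi$ is well defined, respects the skein relations, and is multiplicative.

A meridian of $h$ is a cup followed by a loop and a cap. It therefore maps to
$$-\sum_{y=\pm x_h}q^{y-1}\frac{\{y+1\}}{\{y\}}=-z_h.$$
We obtain an $R$-algebra homomorphism $\Phi:\mathrm{Sk}_R(S)\to\mathbb D$. Up to normalization and conventions, this is the map of [DS]. Put $\Phi_m=\kappa_m\Phi$. It is given by (5.1) with the vertex factors $W^{a,\sigma}_{\tau_v}$.

### 5.2. Skeins are BFN classes in rank one

**Proposition 5.1.** *Let $m$ be adapted to $e$. Then $\Phi_m(\alpha)$ satisfies* (S$_e$)*, and it satisfies* (D$_E$) *for $N_m$. Moreover,*
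$$\Phi_m(\alpha)\in\Delta_{E\setminus e}^{-1}\Psi(\mathcal A(e,N_m)).$$

*Proof.* Condition (D$_E$) follows from Proposition 4.2(3) and (2.2).

For (S$_e$), place the strands at $e$ on the side of its marked corners. Fix all signs on the other edges. Changing sides on a half-edge of another edge only modifies the vertex tangle by a braid and multiplies by factors (F2), which lie in $\mathbb F_e$. So Proposition 4.2(1) applies at both ends of $e$. If $e$ is a loop, it applies to both half-edges at once.

Each $A^{y_{e,i}}$ thus occurs with an odd exponent from each end. The product of the vertex factors is therefore an $\mathbb F_e[z_e]$-linear combination of monomials $\prod_iq^{r_iy_{e,i}}$ with $r_i\in\mathbb Z$.

For one such monomial, the sum over the signs at $e$ is the operator $O_{r_1}\cdots O_{r_{n_e}}$ in the variable $X=X_e$, where
$$(O_rp)(X)=\frac{X^rp(qX)-X^{-r}p(q^{-1}X)}{X-X^{-1}}.$$
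If $p$ is a symmetric Laurent polynomial, the numerator is antisymmetric. So $O_r$ preserves $\mathbb F_e[z_e]$, and (S$_e$) follows.

For the last assertion, $N_m$ may have a weight proportional to $x_e$, so we deform it. Introduce an extra flavor variable $\mu$. In each vertex factor of the state sum, and in the weights of $N_m$, replace the variable $x_a$ of the chosen half-edge by $x_a+\mu$. Call the results $\xi^\mu$ and $N_m^\mu$.

Proposition 4.2 was proved for independent half-edge variables. The arguments above therefore show that $\xi^\mu$ satisfies (S$_e$), and (D$_E$) for $N_m^\mu$. Choose $\delta\in\Delta_{E\setminus e}$ clearing the denominators from the other edges. Since $\delta\in\mathbb F_e$, we have $\delta\xi^\mu\in\mathcal B(e,N_m^\mu)$.

Every weight of $N_m^\mu$ involves $\mu$. So Proposition 3.1(3) gives $\delta\xi^\mu=\Psi(\beta)$ for some class $\beta$. Forgetting the extra flavor equivariance sets $\mu=0$, and produces a class with image $\delta\Phi_m(\alpha)$. ∎

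### 5.3. Leading terms

Multicurves without trivial or boundary-parallel components form an $R$-basis of $\mathrm{Sk}_R(S)$ [P]. By Dehn's theorem [PH, §1.2], they are the multicurves $C(n,\theta)$ with $n\in\Lambda\cap\mathbb Z_{\ge0}^E$ and $\theta\in\mathbb Z^E$, where $\theta_e\ge0$ if $n_e=0$.

In each pair of pants, $C(n,\theta)$ is a standard system of disjoint arcs determined by $n$. If $n_e>0$, these systems are glued along $\gamma_e$ by the $\theta_e$-th power of the $1/n_e$ twist. If $n_e=0$, one adds $\theta_e$ copies of $\gamma_e$.

**Proposition 5.2.** *Take $I=E$. The operator $\Phi(C(n,\theta))$ is supported on $\{k\preceq n\}$. As $\theta$ varies, its coefficients at $n$ form an $R$-basis of $P_{E,n}\,\ell_n$, where*
$$\ell_n:=\Phi(C(n,0))_n\doteq\mathrm{Eu}_{N_0}(n)/d_E(n).$$
*In particular, $\Phi$ is injective.*

*Proof.* The support statement follows from (5.1). Only the state with all signs positive contributes at $n$, and its edge denominators multiply to $d_E(n)$.

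In this state, the successive fusions at $h$ compose to a single Jones–Wenzl projector. The projector absorbs a crossing of ordinary strands as $A^{\pm1}$, and a crossing with the edge as $A^{\pm(x_h-1)}$. So braiding the ends or changing framings multiplies the coefficient by a unit of $P$.

In the $1/n_e$ twist, one strand goes once around the edge. This twist therefore multiplies the coefficient by $X_e^{\pm1}$ times a unit of $\mathbb Z[A^{\pm1}]$. A copy of $\gamma_e$ multiplies it by $-z_e$. The basis statement thus reduces to the formula for $\ell_n$.

It remains to show that $W_\tau(+)\doteq\mathrm{Eu}_{N_0}(n)$ for a standard arc system $\tau$ at one vertex. Its arcs are disjoint on the surface. Up to braiding the ends, we may place them at increasing distances from the graph and fuse them one at a time.

If $n_a,n_b,n_c$ satisfy the triangle inequalities, all the arcs are corner arcs. Each contributes $1$ by (F4), and also $\mathrm{Eu}_{N_0}(n)=1$.

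Otherwise, say $n_a=n_b+n_c+2r$ with $r>0$. The $ab$ and $ac$ arcs contribute $1$ and do not change $u_a$. Each of the other $r$ arcs runs from $a$ around $b$ and back to $a$.

Up to framing and braiding its ends, such an arc consists of two $ab$ corner arcs followed, at $b$, by a loop and a cap. Take both signs at $a$ positive and the signs at $b$ opposite. In either order, the two factors (F4) have product $\{u_a\}$. The arc therefore contributes a unit times
$$\{u_a\}\sum_{y=\pm x_b}\frac{q^{y-1}}{\{y\}}=q^{-1}\{u_a\},$$
and it lowers $u_a$ by one. The total is $\doteq\prod_{j=0}^{r-1}\{u_a-j\}=\mathrm{Eu}_{N_0}(n)$.

Finally, in a nonzero linear combination of multicurves, choose a maximal $n$ that occurs. The image has nonzero coefficient at $n$, so $\Phi$ is injective. ∎

## 6. Proofs of the theorems

### The isomorphism $\mathrm{Sk}_R(S)\cong\mathcal C(\Gamma)$

By Propositions 5.1 and 5.2, $\Phi$ embeds $\mathrm{Sk}_R(S)$ in $\mathcal C(\Gamma)$. We prove surjectivity.

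Let $\xi\in\mathcal C(\Gamma)$. By Proposition 3.1(1), each $\kappa_{m_e}\xi$ satisfies (S$_e$). So the support of $\xi$ is stable under every $s_e$. Let $n$ be $E$-extremal for $\xi$, and put $p=\xi_n/\ell_n$.

Fix $e$ and write $m=m_e$. The element $n$ is also $e$-extremal, so Proposition 3.1(2) gives
$$\rho_m(n)\,\xi_n\in\Delta_{E\setminus e}^{-1}P\cdot\mathrm{Eu}_{N_m}(n)/d_e(n).$$
Proposition 5.2 and (2.2) give
$$\rho_m(n)\,\ell_n\doteq\mathrm{Eu}_{N_m}(n)/d_E(n).$$
Hence $p\in\Delta_{E\setminus e}^{-1}P$. This holds for every $e$, so $p\in P$ by unique factorization.

Next, $p$ is the ratio of the coefficients at $n$ of $\kappa_m\xi$ and $\Phi_m(C(n,0))$. Both operators satisfy (S$_e$). By Lemma 2.1(1), $p$ is even in $Q_e$, and is $s_e$-invariant if $n_e=0$. This also holds for every $e$, so $p\in P_{E,n}$.

By Proposition 5.2, some $R$-linear combination of the $\Phi(C(n,\theta))$ has coefficient $\xi_n$ at $n$. Lemma 2.2 now gives $\Phi(\mathrm{Sk}_R(S))=\mathcal C(\Gamma)$. ∎

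**Corollary 6.1.** *Suppose no pants curve cuts off a one-holed torus. Then $\xi\in\mathbb D$ lies in $\Phi(\mathrm{Sk}_R(S))$ if and only if $\xi$ satisfies* (D$_E$) *for $N_0$ and each $\kappa_{m_e}\xi$ satisfies* (S$_e$).

*Proof.* Under the hypothesis, no weight of $M$ is a multiple of an $x_e$ with $e\in E$. By Proposition 3.1(3), $\Delta_{E\setminus e}^{-1}\Psi(\mathcal A(e,N_{m_e}))$ is then the set of operators satisfying (S$_e$), and (D$_E$) for $N_{m_e}$. Now apply (2.2). ∎

### Theorem 1(b) and the second assertion of Theorem 2

In each of the three cases, we choose the markings $m_e$ so that all the $\kappa_{m_e}$ equal one automorphism $\kappa$, and all the $N_{m_e}$ have the weights of $N$.

For a line or a cycle, draw $\Gamma$ in the plane with the legs defining $N$ all on one side. Choose these legs, with $\sigma=+$. This single marking is adapted to every edge, and $N_m=N$.

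For the theta graph, take its planar ribbon structure and call its edges $a,b,c$. Choose $a$ at both vertices, with opposite signs. This marking is adapted to $b$ and to $c$, and $N_m$ has the weights of $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$. Moreover,
$$g_m=(-1)^{u_a+u_b+u_c}\{u_a\}!\{u_b\}!\{u_c\}!\{u_0\}!$$
is symmetric in $a,b,c$. Permuting the edges therefore gives a marking adapted to $a$ with the same automorphism $\kappa$.

In all three cases, no weight of $N$ is a multiple of an $x_e$ with $e\in E$. Corollary 6.1, (2.2) and Proposition 3.1(3) give
$$\kappa\Phi(\mathrm{Sk}_R(S))=\kappa(\mathcal C(\Gamma))=\mathcal B(E,N)=\Psi(\mathcal A(E,N)).$$
The required isomorphism is $\Psi^{-1}\kappa\Phi$. ∎

### Theorem 1(a)

Grade $\mathbb D$ by the class of $k$ in $\Lambda/2\mathbb Z^E$. Grade the skein algebra by the parities of intersection with the pants curves, and $\mathcal A(E,N)$ by connected components. Both $\kappa\Phi$ and $\Psi$ respect these gradings. In degree zero we obtain
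$$\mathrm{Sk}^{\rm ev}_R(S)\cong K^{\mathbb G}(\mathcal R_{G,N}).$$

It remains to remove the square roots of the $\lambda_l$. The left side is
$$\bigoplus_{J\subset L}\Big(\prod_{l\in J}Q_l\Big)\,\mathrm{Sk}^{\rm ev}_\Bbbk(S).$$
If there are legs, we are using a single marking and can place all strands on the marked side. Proposition 4.2(2) then shows that the image of $\mathrm{Sk}^{\rm ev}_\Bbbk(S)$ is even in every $Q_l$. By the displayed decomposition, it is exactly the part of the degree zero image that is even in every $Q_l$.

On the right side, the kernel $\{\pm1\}^L$ of $F\to F_0$ acts trivially on $\mathcal R_{G,N}$. The K-group splits according to the characters of this kernel, and $\Psi$ carries this splitting to parity in the $Q_l$. The summand for the trivial character is $K^{(G\times F_0)_{\mathcal O}\rtimes\mathbb C^*}(\mathcal R_{G,N})$. Comparing the even parts proves (a). ∎

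**Convention for $A$.** We have used $q=A^2$, whereas [AS, AKS] use $q=A^{-2}$. An orientation-reversing diffeomorphism of $S$ that preserves each pants curve and each boundary component induces a ring automorphism of the skein algebra. It inverts $A$, fixes the $\lambda_l$ and preserves $\mathrm{Sk}^{\rm ev}$. So the theorems hold in either convention.
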